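\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tq}{\tilde q}
\newcommand{\td}{\tilde d}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the sharp interface limit\\ for the stochastic Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Weber's theorem that the Allen-Cahn equation with a spatially constant,
mollified white noise converges for short times to stochastically forced motion by mean curvature.
The solution is trapped between two explicit $\tanh$ profiles built on the limit flow itself.
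Perturbed travelling waves, approximating flows and a stability theorem for the flow are not needed.
The limit flow is constructed from linear parabolic theory. The argument also extends the range of
the mollification exponent from $\gamma<2/3$ to $\gamma<1$.
\end{abstract}

\section{Introduction and main result}

{\em 1. Setting and main result:} Let $D\subset\R^n$, $n\ge2$, be a bounded smooth domain, and let
$u^\eps$ be the classical solution of
\begin{equation}\label{SAC}
\begin{aligned}
\partial_t u^\eps&=\Delta u^\eps+\eps^{-2}f(u^\eps)+\eps^{-1}\xi^\eps(t)
   &&\text{in } D\times(0,\infty),\\
\partial_\nu u^\eps&=0 &&\text{on } \partial D\times(0,\infty),\\
u^\eps(\cdot,0)&=u_0^\eps &&\text{in } D.
\end{aligned}
\end{equation}
As in \cite{W10}, we take $f=-F'$ with $F(u)=(u^2-1)^2/4$, so that $f(u)=u-u^3$. Other symmetric
double wells are treated in Remark \ref{general}. The noise $\xi^\eps$ is the derivative of a
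Brownian motion $W$ mollified at scale $\eps^\gamma$; it is defined in the next paragraph. Put
\[
c_0=\frac{\sqrt2}{\int_{-1}^1\sqrt{F(u)}\,du}=\frac3{\sqrt2}.
\]
For a closed hypersurface $\Sigma$, let $\chi_\Sigma$ be $-1$ inside $\Sigma$ and $+1$ outside.
For $\gamma<2/3$ the following is the main theorem of Weber \cite{W10}.

\begin{thm}\label{MR}
Let $0<\gamma<1$ and $0<\alpha<1$. Let $\Sigma_0=\partial U_0$, with $U_0\Subset D$, be a
hypersurface of class $C^{2,\alpha}$. There are deterministic initial data $u_0^\eps$, an almost
surely positive stopping time $\tau$, and an adapted family $(\Sigma_t)_{0\le t\le\tau}$ of closed
$C^{2,\alpha}$ hypersurfaces in $D$, starting at $\Sigma_0$, such that almost surely:
\begin{itemize}
\item[(i)] $\Sigma_t$ moves with normal velocity $V=(n-1)\kappa-c_0\dot W$, where $\kappa$ is the
mean curvature;
\item[(ii)] $\sup_{0\le t\le\tau}\|u^\eps(\cdot,t)-\chi_{\Sigma_t}\|_{L^2(D)}\to0$ as
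$\eps\downarrow0$.
\end{itemize}
\end{thm}

Statement (i) has the same meaning as in \cite{W10}. It is recalled in Section \ref{flow}.

\vskip2ex
{\em 2. The white noise approximation:} Let $(W(t))_{t\in\R}$ be a two-sided Brownian motion with
$W(0)=0$. Let $\rho\ge0$ be a smooth even function of integral one, supported in $[-1,1]$. Define
\[
W^\eps(t)=\int\rho(s)\,W(t-\eps^\gamma s)\,ds,\qquad \xi^\eps=\dot W^\eps .
\]
The noise enters the proof of (ii) through the single number
\begin{equation}\label{eta}
\eta_\eps=\sup_{0\le t\le1}\Bigl|\int_0^t\xi^\eps(s)\,ds-W(t)\Bigr|
+\sqrt\eps\,\Bigl(1+\sup_{0\le t\le1}|\xi^\eps(t)|\Bigr).
\end{equation}
We will show that the supremum in (ii) is at most $C\sqrt{\eta_\eps}$ once $\eta_\eps$ is small.

\begin{prop}\label{noise}
If $0<\gamma<1$, then $\eta_\eps\to0$ almost surely.
\end{prop}

\begin{proof}
Choose $0<\vartheta<1/2$ with $\gamma(1-\vartheta)<1/2$. Almost surely $W$ is $\vartheta$-H\"older
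on $[-1,2]$. Since $\int\rho=1$ and $\int\rho'=0$, we have for $t\in[0,1]$ and $\eps\le1$
\begin{align*}
W^\eps(t)-W(t)&=\int\rho(s)\bigl(W(t-\eps^\gamma s)-W(t)\bigr)ds=O(\eps^{\gamma\vartheta}),\\
\xi^\eps(t)&=\eps^{-\gamma}\int\rho'(s)\bigl(W(t-\eps^\gamma s)-W(t)\bigr)ds
=O(\eps^{-\gamma(1-\vartheta)}).
\end{align*}
As $\int_0^t\xi^\eps=W^\eps(t)-W^\eps(0)$, both terms of \eqref{eta} tend to zero.
\end{proof}

\vskip2ex
{\em 3. Motivation and related works:} Without noise, \eqref{SAC} is the model of Allen and Cahn
\cite{AC79} for a phase boundary driven by surface tension. Its convergence to motion by mean
curvature was proved in \cite{C92,MS95} for smooth flows and in \cite{ESS92} past singularities.
Funaki \cite{Fu99} treated the noisy equation for convex curves in the plane, and Weber \cite{W10}
treated all dimensions. Later, Alfaro, Antonopoulou, Karali and Matano \cite{AAKM18} allowed general
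initial data. Lions and Souganidis \cite{LS19} obtained a global in time result on $\R^n$ by means of
pathwise viscosity solutions. Xu and Zhou \cite{XZ26} used rough paths to handle space dependent
noise and nonlinear diffusion. We do not recover these three extensions.

The proof in \cite{W10} starts from the travelling waves of the tilted nonlinearity
$f+\eps\xi^\eps\pm\eps^\beta$. Their speeds drive two $\eps$-dependent curvature flows, on which
sub- and supersolutions are built. One then shows that the driving paths converge in a H\"older norm
and applies the stability theorem of Dirr, Luckhaus and Novaga \cite{DLN01}. The proofs in
\cite{AAKM18,LS19,XZ26} also use perturbed profiles, $\eps$-dependent flows, a stability theorem and
a bound on $\dot\xi^\eps$. Two observations make all of this unnecessary for Theorem \ref{MR}.

First, the standing wave $m(y)=\tanh(y/\sqrt2)$ satisfies
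\begin{equation}\label{key}
m''=-f(m),\qquad f'(m)=1-3m^2=2c_0m'-2 .
\end{equation}
So raising the profile by a constant has, to first order, only two effects: a constant restoring
force, and a multiple of $m'$, which is a translation speed. We let the first effect absorb the noise
exactly, through a linear ordinary differential equation. The second then moves the front by
approximately $c_0W$.

Second, if $d$ is the signed distance to the limit flow, then $q=d-c_0W$ is differentiable in time.
Adding to $q$ any smooth function of time that is uniformly close to $c_0W$ gives a signed distance
function which obeys the corresponding smooth law of motion up to a small error. Hence the limit flow
is the only flow we need.

Several ingredients are borrowed. Subtracting the Brownian path from the signed distance is the
device of \cite{DLN01}, which builds on \cite{ES92}. Barriers made of a horizontal and a vertical
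shift of a profile go back to Fife and McLeod \cite{FM77}; see \cite{C92,AHM08} for curved fronts.
Identity \eqref{key} is the linearized form of the classical explicit travelling waves of the cubic.
Subtracting the solution of a linear equation to remove an additive noise is a standard step, as in
\cite{DD03}. The contribution here is to combine these ideas so that no approximation of the flow
occurs. Apart from elementary facts on distance functions and Brownian paths, the proof quotes only
the linear Schauder theorem and the parabolic comparison principle.

\vskip2ex
{\em 4. Structure of the paper:} Section \ref{flow} constructs the limit flow for a fixed H\"older
path. Section \ref{barriers} gives the barriers and then the proof of Theorem \ref{MR}.

\section{Stochastic motion by mean curvature}\label{flow}

For a closed hypersurface, let $\nu$ be the exterior unit normal and $S=D\nu$ the shape operator,
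extended by $S\nu=0$. We measure velocities along $\nu$ and put $(n-1)\kappa=-\tr S$. Signed distance
functions are negative in the interior. For a symmetric matrix $B$ let
$g(B,r)=\tr\bigl(B(I-rB)^{-1}\bigr)$.

Let $w$ be a continuous path with $w(0)=0$. Following \cite{DLN01,W10}, we say that
$(\Sigma_t)_{0\le t\le T}$ \emph{moves with velocity $V=(n-1)\kappa-\dot w$} if its signed distance
$d$ satisfies
\begin{equation}\label{law}
d-w\in C^{2+\alpha,1+\alpha/2}(\overline{\mathcal O}\times[0,T]),\qquad
\partial_t(d-w)=g(D^2d,d)
\end{equation}
on some open set $\mathcal O$ containing all the $\Sigma_t$. In differential notation this is
$\mathrm{d}d=g(D^2d,d)\,\mathrm{d}t+\mathrm{d}w$, and on $\Sigma_t$ it reads $-V=\Delta d+\dot w$.
Solutions are unique by \cite{DLN01}, so our surfaces are those of \cite{W10}. We will not use this
fact.

The existence part of the next theorem is due to \cite{DLN01}. We include a direct proof, which
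involves no boundary value problem. Let $\mathcal W_T$ be the set of paths $w\colon[0,T]\to\R$ with
$w(0)=0$ and $|w(t)-w(s)|\le|t-s|^{\alpha/2}$.

\begin{thm}\label{geo}
There are $T\in(0,1]$ and $\delta,L>0$, depending only on $\Sigma_0$, $D$ and $\alpha$, with the
following property. For every $w\in\mathcal W_T$ there are closed $C^{2,\alpha}$ hypersurfaces
$\Sigma_t\subset D$, $0\le t\le T$, which start at $\Sigma_0$ and move with velocity
$(n-1)\kappa-\dot w$. The surface $\Sigma_t$ is a continuous function of $w|_{[0,t]}$ in the uniform
topology.

Moreover, there is $\tq\in C^{2,1}(\overline D\times[0,T])$, locally constant near $\partial D$ and
with $\tq(\cdot,0)$ independent of $w$, such that $\td=\tq+w$ has the sign of $\chi_{\Sigma_t}$ off
$\Sigma_t$ and
\begin{itemize}
\item[(a)] $|\partial_t\tq-\Delta\tq|\le L|\td|$;
\item[(b)] $|\nabla\tq|\le1$, with equality where $|\td|<\delta$;
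\item[(c)] the set $\{|\td(\cdot,t)|<r\}$ has volume at most $Lr$ for $0<r\le\delta$.
\end{itemize}
\end{thm}

We use the linear Schauder theorem in the following form. Let $M$ be a smooth closed Riemannian
manifold and $T\le1$. Write $\|\cdot\|_\alpha$ and $\|\cdot\|_{2+\alpha}$ for the norms of
$C^{\alpha,\alpha/2}$ and $C^{2+\alpha,1+\alpha/2}$ on $M\times[0,T]$. As usual, the latter includes
the $\frac{1+\alpha}2$-H\"older seminorm in time of the gradient. Let $A$ be a uniformly elliptic
second order operator with coefficients in $C^\alpha(M)$. Then for each $\psi\in C^{\alpha,\alpha/2}$
the problem $\partial_t\phi-A\phi=\psi$, $\phi(\cdot,0)=0$, has a unique solution $\phi=P\psi$ in
$C^{2+\alpha,1+\alpha/2}$, and
\begin{equation}\label{schauder}
\|P\psi\|_{2+\alpha}\le K\|\psi\|_\alpha
\end{equation}
with $K$ independent of $T$. See \cite[Chapter IV]{LSU68}, and \cite{H15} for closed manifolds and
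for the standard contraction argument that we follow in Step 2.

\begin{proof}[Proof of Theorem \ref{geo}]
We obtain $\Sigma_t$ as the parallel surface at distance $-w(t)$ from a surface $\Gamma_t$ which
moves with velocity $-g(S,w(t))$. This law contains $w$ but not $\dot w$. All constants below are
independent of $w$ and $T$, and we decrease $T$ finitely many times.

\emph{Step 1: The equation for $\Gamma_t$.} Let $d_0$ be the signed distance to $\Sigma_0$, and let
$M$ be the zero set of a sufficiently fine mollification of $d_0$. Then $M$ is a smooth closed
hypersurface, with exterior normal $N$, and $\Sigma_0$ is a normal graph $\{p+h_0(p)N(p):p\in M\}$
with $h_0\in C^{2,\alpha}(M)$ and $N\cdot\nu>0$. We parametrize $\Gamma_t$ by
$X(p,t)=p+h(p,t)N(p)$. Its law of motion becomes
\begin{equation}\label{graph}
\partial_th=-\frac{g(S,w)}{N\cdot\nu}=:G(Jh,w),\qquad h(\cdot,0)=h_0,
\end{equation}
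where $Jh=(h,\nabla h,\nabla^2h)$. The normal $\nu$ depends smoothly on $(p,h,\nabla h)$, and $S$
depends smoothly on $(p,Jh)$. So $G$ is smooth near the compact set $\{(Jh_0(p),0):p\in M\}$. We
multiply $G$ by a cutoff equal to one near this set, making it smooth with compact support.

For $w=0$, \eqref{graph} is mean curvature flow. There $G=a^{ij}\nabla_i\nabla_jh$ plus terms
depending only on $(p,h,\nabla h)$, where $(a^{ij})$ is the inverse of the metric induced by $X$.
Hence $A\phi=G_J(Jh_0,0)\cdot J\phi$ is uniformly elliptic with $C^\alpha$ coefficients. Here $G_J$
is the derivative of $G$ in its first argument.

\emph{Step 2: Solving \eqref{graph}.} The function $h=h_0+\phi$ solves \eqref{graph} if and only if
\[
\phi=\Psi(\phi):=P\bigl[G(Jh_0+J\phi,w)-A\phi\bigr].
\]
By \eqref{schauder} we can fix $R$ with $\|\Psi(0)\|_{2+\alpha}\le R/2$. Let $\mathcal B$ be the set
of $\phi$ with $\phi(\cdot,0)=0$ and $\|\phi\|_{2+\alpha}\le R$. For $\phi_0,\phi_1\in\mathcal B$ and
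$\phi_s=(1-s)\phi_0+s\phi_1$ we have
\[
\Psi(\phi_1)-\Psi(\phi_0)=P\bigl[E\cdot J(\phi_1-\phi_0)\bigr],\qquad
E=\int_0^1\bigl(G_J(Jh_0+J\phi_s,w)-G_J(Jh_0,0)\bigr)ds,
\]
and $\|E\|_\alpha\le C(R)$. Both $E$ and $J(\phi_1-\phi_0)$ vanish at $t=0$. Any function $v$ which
vanishes at $t=0$ satisfies $\|v\|_\infty\le T^{\alpha/2}\|v\|_\alpha$. The product inequality
$\|v_1v_2\|_\alpha\le\|v_1\|_\infty\|v_2\|_\alpha+\|v_1\|_\alpha\|v_2\|_\infty$ therefore gives
\[
\|\Psi(\phi_1)-\Psi(\phi_0)\|_{2+\alpha}\le C(R)\,T^{\alpha/2}\|\phi_1-\phi_0\|_{2+\alpha}.
\]
For small $T$ the factor is at most $1/2$. Then $\Psi$ maps $\mathcal B$ into itself and has a unique
fixed point there. Since
\begin{equation}\label{close}
|Jh-Jh_0|+|w|\le CT^{\alpha/2},
\end{equation}
the cutoff is inactive for small $T$.

The same argument applies on each $[0,t]\subset[0,T]$. So $h|_{M\times[0,t]}$ is determined by
$w|_{[0,t]}$. By the Arzel\`a-Ascoli theorem and uniqueness in $\mathcal B$, it depends continuously
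on $w|_{[0,t]}$, from the uniform norm to $C^{2,1}$.

\emph{Step 3: The signed distance $q$ to $\Gamma_t$.} Put $\Phi_t(p,r)=X(p,t)+r\nu(p,t)$. Fix
$\delta$ so that $\Phi_0$ embeds $M\times[-4\delta,4\delta]$ into $D$. By \eqref{close}, $\Phi_t$ is
$C^1$-close to $\Phi_0$. So for small $T$ all the $\Phi_t$ are such embeddings, with uniformly
Lipschitz inverses. In particular $(I+rS)^{-1}$ is uniformly bounded for $|r|\le4\delta$. At a point
$x=\Phi_t(p,r)$ with $|r|<4\delta$, the classical formulas \cite[Section 14.6]{GT01} read
\begin{equation}\label{dist}
q=r,\qquad\nabla q=\nu,\qquad D^2q=S(I+rS)^{-1},
\end{equation}
with $\nu$ and $S$ evaluated at $(p,t)$.

To find $\partial_tq$, let primes denote values at the same $(p,r)$ and a nearby time $t'$. Then
$|x-x'|+|\nu-\nu'|\le C|t-t'|^{(1+\alpha)/2}$ and $q(x',t')=r=q(x,t)$. Expand $q(\cdot,t')$ around
$x'$ and use $\nu'\cdot(\nu-\nu')=-\frac12|\nu-\nu'|^2$. This gives
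\[
q(x,t')-q(x,t)=\nu'\cdot(x-x')+O(|x-x'|^2)=\nu'\cdot(X-X')+O(|t-t'|^{1+\alpha}).
\]
Hence, by \eqref{graph},
\begin{equation}\label{qt}
\partial_tq=-\nu\cdot\partial_tX=g(S,w).
\end{equation}
The point $(p,r)=\Phi_t^{-1}(x)$ is Lipschitz in $x$ and $\frac{1+\alpha}2$-H\"older in $t$. So
\eqref{dist} and \eqref{qt} show that $q$ is bounded in $C^{2+\alpha,1+\alpha/2}$ on the tube
$\{|q|<4\delta\}$.

\emph{Step 4: The surfaces $\Sigma_t$.} Take $T$ so small that $|w|\le\delta$ and $RT<\delta$. Define
$\Sigma_t=\{q(\cdot,t)=-w(t)\}$, a closed $C^{2,\alpha}$ hypersurface. The function $q(\cdot,t)$ is
$1$-Lipschitz and grows at unit rate along normal segments. So in the tube the signed distance to
$\Sigma_t$ is $d=q+w$. Computing with the eigenvalues in \eqref{dist}, we find
\[
g(D^2d,d)=g(S,d-q)=g(S,w)=\partial_tq .
\]
Since $|X(p,t)-X(p,0)|<\delta$, the set $\mathcal O=\{|d_0|<3\delta\}$ contains every $\Sigma_t$, and
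its closure stays in the tube. This proves \eqref{law}. In the tube we also have
\begin{equation}\label{heat}
|\partial_tq-\Delta q|=|g(S,w)-g(S,-q)|\le C|q+w|.
\end{equation}

Finally, let $\theta$ be smooth with $0\le\theta'\le1$, $\theta(r)=r$ for $|r|\le2\delta$, and
$\theta'(r)=0$ for $|r|\ge3\delta$. Put $\tq=\theta(q)$. This function is locally constant near
$\partial D$, and $\tq(\cdot,0)=\theta(d_0)$. Where $|q|<2\delta$ we have $\td=d$, so (a) and (b)
follow from \eqref{heat} and \eqref{dist}. Elsewhere $\td$ has the sign of $q+w$ and
$|\td|\ge\delta$. There (a) holds because the derivatives of $\tq$ are bounded, and (b) holds because
$0\le\theta'\le1$. The set in (c) is $\Phi_t\bigl(M\times(-w-r,-w+r)\bigr)$, whose volume is at most
$Cr$.
\end{proof}

\section{Explicit sub- and supersolutions}\label{barriers}

Let $\ell(t)$ be the $\frac\alpha2$-H\"older seminorm of $c_0W$ on $[0,t]$. Brownian paths are
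H\"older continuous with an exponent larger than $\alpha/2$. So the adapted process $\ell$ is
continuous and $\ell(0)=0$. Hence
\[
\tau=T\wedge\inf\{t\ge0:\ell(t)\ge1\}
\]
is a positive stopping time, and $w=c_0W(\cdot\wedge\tau)$ belongs to $\mathcal W_T$. Let $\Sigma_t$,
$\tq$ and $\td$ be given by Theorem \ref{geo} for this path. From now on we fix a sample path, take
$0\le t\le\tau$, and write $\xi=\xi^\eps$ and $\eta=\eta_\eps$. We assume $\eta\le1$. Note that
$\eps\le\eta^2$ by \eqref{eta}. Constants are deterministic and independent of $\eps$.

Let $k$ solve the linear equation
\begin{equation}\label{OU}
\eps^2\dot k+2k=\xi,\qquad k(0)=0 .
\end{equation}
Variation of constants gives $|k|\le\frac12\sup_{[0,1]}|\xi|$. Integrating \eqref{OU} gives
$2\int_0^tk=\int_0^t\xi-\eps^2k(t)$. So \eqref{eta} implies
\begin{equation}\label{kbounds}
\Bigl|2\int_0^tk(s)\,ds-W(t)\Bigr|\le\eta,\qquad \sqrt\eps\,|k\pm\eta|\le\eta .
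\end{equation}
With $\Lambda=(1+c_0)L+2c_0$ and $\sigma(t)=\eta(e^{\Lambda t}-1)$, define
\begin{equation}\label{upm}
z^\pm=\tq+2c_0\int_0^tk(s)\,ds\pm\sigma,\qquad
u^\pm=m\Bigl(\frac{z^\pm}\eps\Bigr)+\eps(k\pm\eta),\qquad
u_0^\eps=m\Bigl(\frac{\tq(\cdot,0)}\eps\Bigr).
\end{equation}
The initial datum $u_0^\eps$ is deterministic. By \eqref{kbounds},
\begin{equation}\label{zd}
|z^\pm-\td|\le(1+c_0)(\sigma+\eta)\le C_1\eta,\qquad C_1=(1+c_0)e^\Lambda .
\end{equation}

\begin{lemma}\label{subsup}
There is a deterministic $\eta_0>0$ such that $u^-\le u^\eps\le u^+$ on $\overline D\times[0,\tau]$
whenever $\eta\le\eta_0$.
\end{lemma}

\begin{proof}
Assume $2C_1\eta\le\delta$. Put $\mathcal Lu=\partial_tu-\Delta u-\eps^{-2}f(u)-\eps^{-1}\xi$ and
$b=k\pm\eta$. The functions $m$, $m'$, $m''$ are evaluated at $z^\pm/\eps$. By \eqref{upm} and
\eqref{key},
\begin{align*}
\eps\,\partial_tu^\pm&=m'\,(\partial_t\tq+2c_0k\pm\dot\sigma)+\eps^2\dot k,\\
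\eps\,\Delta u^\pm&=m'\,\Delta\tq+\eps^{-1}m''\,|\nabla\tq|^2,\\
\eps^{-1}f(u^\pm)&=-\eps^{-1}m''+(2c_0m'-2)(k\pm\eta)-\eps b^2(3m+\eps b).
\end{align*}
When we form $\eps\mathcal Lu^\pm$, the terms $2c_0km'$ cancel, and $\eps^2\dot k+2k-\xi=0$ by
\eqref{OU}. This leaves the identity
\[
\pm\eps\,\mathcal Lu^\pm=2\eta+I_1+I_2+I_3,
\]
where
\begin{gather*}
I_1=m'\bigl(\dot\sigma-2c_0\eta\pm(\partial_t\tq-\Delta\tq)\bigr),\\
I_2=\pm\eps^{-1}m''\bigl(1-|\nabla\tq|^2\bigr),\qquad
I_3=\pm\eps b^2(3m+\eps b).
\end{gather*}
We bound these three terms, using that $|y|m'(y)$ and $y^2|m''(y)|$ are bounded on $\R$.

By (a) and \eqref{zd},
\[
|\partial_t\tq-\Delta\tq|\le L|z^\pm|+(1+c_0)L(\sigma+\eta).
\]
Since $\dot\sigma=\Lambda(\sigma+\eta)$ and $m'>0$, the choice of $\Lambda$ gives
$I_1\ge-L|z^\pm|m'\ge-C\eps$.

By (b), $I_2$ vanishes unless $|\td|\ge\delta$. In that case $|z^\pm|\ge\delta/2$ by \eqref{zd}, so
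$|I_2|\le C\eps|z^\pm|^{-2}\le C\eps$.

By \eqref{kbounds}, $\eps b^2\le\eta^2$ and $|\eps b|\le1$, so $|I_3|\le4\eta^2$.

As $\eps\le\eta^2$, we conclude that
\[
\pm\eps\,\mathcal Lu^\pm\ge2\eta-C\eta^2>0
\]
if $\eta_0$ is small. Also $\partial_\nu u^\pm=0$ on $\partial D$, and
$u^\pm(\cdot,0)=u_0^\eps\pm\eps\eta$. The comparison principle for semilinear parabolic equations
with Neumann boundary conditions gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MR}]
Theorem \ref{geo} gives (i), because $w=c_0W$ on $[0,\tau]$. The surfaces are adapted, because
$\Sigma_t$ is a continuous function of $w|_{[0,t]}$.

By Proposition \ref{noise}, almost surely $\eta\le\eta_0$ for all small $\eps$, and then Lemma
\ref{subsup} applies. Since $|\eps(k\pm\eta)|\le\eta\le1$, it gives $|u^\eps|\le2$. Where
$|\td|\ge2C_1\eta$, estimate \eqref{zd} shows that $z^\pm$ have the sign of $\td$ and that
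$|z^\pm|\ge\eta$. As $1-|m(y)|\le C/|y|$, at such points
\[
|u^\eps-\chi_{\Sigma_t}|\le\max_\pm|u^\pm-\chi_{\Sigma_t}|\le C\eps/\eta+\eta\le C\eta .
\]
By (c), the remaining points form a set of volume at most $2LC_1\eta$. Therefore
\[
\sup_{0\le t\le\tau}\|u^\eps(\cdot,t)-\chi_{\Sigma_t}\|_{L^2(D)}^2\le C\eta_\eps\to0 .\qedhere
\]
\end{proof}

\begin{rem}[Other potentials]\label{general}
Let $F$ be smooth and even, with $F(\pm1)=0$, $F>0$ on $(-1,1)$ and $\lambda=F''(\pm1)>0$. Theorem
\ref{MR} remains true, now with random initial data as in \cite{W10}. It suffices to replace the
constant vertical shift by the usual first order corrector, as in \cite{AHM08}. Here are the details.

Let $m'=\sqrt{2F(m)}$ and $m(0)=0$. Then $m''=-f(m)$ and $\int(m')^2=2/c_0$. Both $m'$ and $1-|m|$
are comparable to $e^{-\sqrt\lambda|y|}$. In particular $|f'(m)+\lambda|\le K_1m'$ for some $K_1$.
The function $\zeta=c_0m'-1-f'(m)/\lambda$ is therefore $O(m')$, and $\int\zeta m'=2-2-0=0$. It
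follows that $Z(y)=\int_{-\infty}^y\zeta m'$ is $O(m'(y)^2)$. Hence
\[
m_1(y)=\frac1\lambda+m'(y)\int_0^y\frac{Z(s)}{m'(s)^2}\,ds
\qquad\text{solves}\qquad m_1''+f'(m)m_1=c_0m'-1,
\]
and $m_1$, $m_1'$ and $y\,m_1''$ are bounded. (For the quartic, $\zeta=0$ and $m_1=1/2$.)

Take $\Lambda=(1+c_0)L+K_1$ and replace \eqref{upm} by
\[
z^\pm=\tq+c_0\int_0^t\xi(s)\,ds\pm\sigma,\qquad
u^\pm=(m+\eps\xi m_1)\Bigl(\frac{z^\pm}\eps\Bigr)\pm\eps\eta,\qquad
u_0^\eps=u^+(\cdot,0)-\eps\eta .
\]
Then \eqref{zd} still holds. Expand $f$ around $m$. The terms linear in $\xi$ cancel by the equation
for $m_1$, and we obtain
\begin{align*}
\eps\,\mathcal Lu^\pm={}&m'(\partial_t\tq-\Delta\tq\pm\dot\sigma)\mp\eta f'(m)
+\eps\xi m_1'(\partial_tz^\pm-\Delta\tq)\\
&+(\eps^{-1}m''+\xi m_1'')(1-|\nabla\tq|^2)+\eps^2\dot\xi m_1+O(\eta^2).
\end{align*}
Since $-f'(m)\ge\lambda-K_1m'$, the estimate of $I_1$ shows that $\pm$ the sum of the first two terms
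is at least $\lambda\eta-C\eps$. The third term is $O(\eps(1+\xi^2))=O(\eta^2)$. So is the fourth, by
the argument used for $I_2$. The proof of Proposition \ref{noise} with $\rho''$ in place of $\rho'$
gives $\eps^2\dot\xi=O(\eps^{2-\gamma(2-\vartheta)})$ almost surely. This is $o(\sqrt\eps)=o(\eta)$,
because $\gamma(2-\vartheta)<3/2$. Thus $\pm\mathcal Lu^\pm>0$ for small $\eps$, and comparison shows
that $u^\eps$ exists on $[0,\tau]$ and lies between $u^-$ and $u^+$. Since
$u^\pm=m(z^\pm/\eps)+O(\eta)$, the proof of Theorem \ref{MR} ends as before.
\end{rem}

\end{document}
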